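\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\id}{\mathrm{id}}
\newcommand{\MPTQ}{\mathrm{MPTQ}}
\newcommand{\MQTP}{\mathrm{MQTP}}

\begin{document}

\title{A Short Proof of the Dominance Theorem for Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is product-dominant if its subsets with $|AA|>|AA^{-1}|$ outnumber those with $|AA|<|AA^{-1}|$, and quotient-dominant if they are outnumbered by them. Amit et al.\ recently gave sufficient conditions for each behavior in large groups, in terms of the center, the involutions, and the elements with central square. Their proof estimates two moments of $|AA|-|AA^{-1}|$ and relies on the Sah--Sawhney--Stoner--Zhao bound for independent sets. We give a short, self-contained proof from the Fibonacci recurrence, two terms of inclusion--exclusion, and the AM--GM inequality. It also shows that the little-o hypotheses of the theorem can be replaced by a factor of $3$. With one further observation, we obtain asymptotic counts of both kinds of subsets and settle the behavior of all large dicyclic and abelian groups.
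\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{Background}

A finite set of integers is MSTD (more sums than differences) if $|A+A|>|A-A|$. Such sets are scarce, although Martin and O'Bryant \cite{MO} proved that they form a positive proportion of the subsets of a long interval. The corresponding comparison for a subset $A$ of a finite group $G$ is between
\begin{align}
    AA\ :=\ \{xy: x,y\in A\} \qquad\text{and}\qquad AA^{-1}\ :=\ \{xy^{-1}:x,y\in A\}.
\end{align}
Following the terminology of \cite{Amit}, write $\MPTQ(G)$ for the family of subsets with $|AA|>|AA^{-1}|$, and $\MQTP(G)$ for the family with $|AA|<|AA^{-1}|$. The group is \textbf{product-dominant} if the first family is the larger, and \textbf{quotient-dominant} if the second is.

Zhao \cite{Zhao} found asymptotics for $|\MPTQ(G)|$ for a wide class of abelian groups by counting independent sets in what he called forbiddance graphs. Miller and Vissuet \cite{MV} showed that almost every subset of a large finite group has $AA=AA^{-1}=G$, so that both families are small, and they conjectured that the non-abelian dihedral groups are product-dominant. Ascoli et al.\ \cite{Ascoli} extended this conjecture to generalized dihedral groups, and Mandal and Neetu \cite{MN} studied subsets of prescribed size in dicyclic groups. Recently, Amit, Chen, Housholder, Im, Khan, Miller, Palomares, and Pradhan \cite{Amit} proved a general dominance theorem for large groups. Together with explicit estimates and a computer check of the small cases, it resolved the Miller--Vissuet conjecture. Our purpose is to give a simpler proof of their general theorem; we do not revisit the finite check.

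\subsection{Main results}

\begin{defn}
For a finite group $G$ with identity $e$ and center $Z(G)$, put $N:=|G|$ and $Z:=|Z(G)|$, and let $T$ be the number of elements of order $2$. With $r(g):=\#\{x\in G:x^2=g\}$, set
\begin{align}
    R\ :=\ \sum_{g\in Z(G)}r(g)\ =\ \#\{x\in G:x^2\in Z(G)\},
    \qquad
    S\ :=\ \sum_{g\in Z(G)}\sqrt3^{\,-r(g)}.
\end{align}
A subscript $k$ indicates that the quantity is formed in a group $G_k$.
\end{defn}

The main theorem of \cite{Amit} is the following.

\begin{thm}[Amit et al.]\label{thm:main}
Suppose that $G_1,G_2,\dots$ are finite groups whose orders tend to infinity.
\begin{enumerate}[(i)]
    \item If $Z_k=o(T_k)$, then all but finitely many $G_k$ are product-dominant.
    \item If $T_k\cdot\sqrt3^{\,R_k/Z_k}=o(Z_k)$, then all but finitely many $G_k$ are quotient-dominant.
\end{enumerate}
\end{thm}

We prove it in a stronger form.

\begin{thm}\label{thm:uniform}
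There is an absolute constant $N_0$ such that the following hold for every finite group $G$ of order $N\geq N_0$.
\begin{enumerate}[(i)]
    \item If $3Z\leq T$, then $G$ is product-dominant.
    \item If $3T\cdot\sqrt3^{\,R/Z}\leq Z$, then $G$ is quotient-dominant.
\end{enumerate}
\end{thm}

The proof in \cite{Amit} derives a dominance criterion from Cantelli's inequality, and then estimates the first two moments of $|AA|-|AA^{-1}|$. This requires separate analyses of four kinds of forbiddance graph. One kind has degree up to $4$, and is handled with the theorem of Sah, Sawhney, Stoner, and Zhao \cite{SSSZ}.

We use no moments. We count the sets with $AA\neq G$ and the sets with $AA^{-1}\neq G$, and note that dominance is decided once one count exceeds twice the other. Products and quotients are treated by the same argument, and every error term comes from one elementary lemma about a pair of permutations (Lemma \ref{lem:perm}).

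Several ingredients come from earlier work. Comparing $\MPTQ(G)$ with the sets that miss a quotient, and counting these by truncated inclusion--exclusion, is Zhao's strategy for abelian groups \cite[Sections 2 and 3]{Zhao}. He also observed that a pair of forbidden differences needs separate attention only when both have order $2$. The cycles which arise from forbidding one product in a non-abelian group appear in \cite{MV}. From \cite[Sections 3 and 4]{Amit} we take the use of centralizers, the exact count for a central product, and the convexity bound on $S$; paths and cycles are also used there to treat two central products. What is added here is the common lemma and the resulting direct route to the theorem.

The same lemma gives asymptotic counts, a problem raised in \cite[Section 8]{Amit}. Throughout, $o(1)$ denotes a quantity which tends to $0$ as $N\to\infty$, uniformly over the groups of order $N$ under consideration.

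\begin{thm}\label{thm:counts}
If $G$ is not an elementary abelian $2$-group, then
\begin{align}
    |\MPTQ(G)|\ =\ (T+o(1))\sqrt3^{\,N},
    \qquad
    |\MQTP(G)|\ =\ (S+o(1))\sqrt3^{\,N}.
\end{align}
\end{thm}

Zhao \cite[Theorem 1.1]{Zhao} proved the first formula for abelian groups of even order with $\limsup T/N<0.114\dots$. In the excluded groups $A=A^{-1}$ for every $A$, so both families are empty.

Sections \ref{sec:missing} and \ref{sec:proof} contain the entire proof of Theorems \ref{thm:main} and \ref{thm:uniform}. Section \ref{sec:apps}, which is not needed for them, proves Theorem \ref{thm:counts} and applies it to some families of groups. Section \ref{sec:future} lists two remaining questions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sets with a missing product or quotient}\label{sec:missing}

\begin{defn}
For a permutation $\sigma$ of $G$, let
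\begin{align}
    \mc I(\sigma)\ :=\ \{A\subseteq G: A\cap\sigma(A)=\emptyset\}.
\end{align}
\end{defn}

Clearly $\mc I(\sigma)=\mc I(\sigma^{-1})$. If $\sigma^2=\id$ and $\sigma$ has $f$ fixed points, then $A\in\mc I(\sigma)$ exactly when $A$ omits the fixed points and contains at most one point from each of the $(N-f)/2$ swapped pairs. In that case
\begin{align}\label{eq:exact}
    |\mc I(\sigma)|\ =\ \sqrt3^{\,N-f}.
\end{align}

Fix $\theta:=1.71$, so that $1+\theta<\theta^2<3$, $\theta^3>5$, and $\theta^4>8$. Put $\rho:=\theta/\sqrt3<1$.

\begin{lem}\label{lem:perm}
Let $\sigma,\tau$ be permutations of $G$ with either $\tau=\sigma^{-1}$ or $\sigma^2=\tau^2=\id$. If they differ on at least $m$ points, then
\begin{align}
    |\mc I(\sigma)\cap\mc I(\tau)|\ \leq\ \rho^m\sqrt3^{\,N}.
\end{align}
\end{lem}

\begin{proof}
Form an undirected graph on $G$, with loops allowed, by joining each $x$ to $\sigma(x)$ and $\tau(x)$. We are counting its independent sets (a vertex with a loop lies in none), and this count is multiplicative over components. By hypothesis, $x$ has no neighbors besides $\sigma(x)$ and $\tau(x)$. Hence each component, apart from its loops, is a path or a cycle, and so has a spanning path.

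Let $a_n$ be the number of independent sets of a path with $n$ vertices. Then $a_3=5$, $a_4=8$, and $a_n=a_{n-1}+a_{n-2}$, according to whether an end vertex is omitted or used. By induction, $a_n\leq\theta^n$ for $n\geq3$. Thus a component with $n\geq3$ vertices has at most $\theta^n$ independent sets. The same is true of a component with $n\leq2$ vertices and a loop, which has at most $2^{n-1}$.

Every remaining component is a single edge without loops. It has $3$ independent sets, and $\sigma$ and $\tau$ agree at both of its ends. If these edges cover $j$ vertices, then $j\leq N-m$, and the total count is at most
\begin{align*}
    \sqrt3^{\,j}\,\theta^{N-j}\ =\ \rho^{N-j}\sqrt3^{\,N}\ \leq\ \rho^m\sqrt3^{\,N}. &\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:missing}
Let $\mc P:=\{A\subseteq G:AA\neq G\}$ and $\mc Q:=\{A\subseteq G:AA^{-1}\neq G\}$. Then
\begin{align}
    |\mc P|\ =\ (S+o(1))\sqrt3^{\,N},
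    \qquad
    |\mc Q|\ =\ (T+o(1))\sqrt3^{\,N}.
\end{align}
\end{lem}

\begin{proof}
Put $p_g(x):=gx^{-1}$ and $q_g(x):=gx$. Since $yx=g$ means $y=p_g(x)$, and $yx^{-1}=g$ means $y=q_g(x)$, we have
\begin{align}\label{eq:unions}
    \mc P\ =\ \bigcup_{g\in G}\mc I(p_g),
    \qquad
    \mc Q\ =\ \bigcup_{g\in G}\mc I(q_g).
\end{align}
Let $(\sigma_g)$ be either of the families $(p_g)$ and $(q_g)$, and let $K:=\{g\in G:\sigma_g^2=\id\}$.

As $p_g^2(x)=gxg^{-1}$ and $q_g^2(x)=g^2x$, the set of fixed points of $\sigma_g^2$ is a subgroup or is empty. For $g\notin K$ it therefore has at most $N/2$ elements, which says that $\sigma_g$ and $\sigma_g^{-1}$ differ on at least $N/2$ points. For $g\neq h$, the permutations $\sigma_g$ and $\sigma_h$ differ everywhere. Lemma \ref{lem:perm} now gives
\begin{align}
    |\mc I(\sigma_g)|\ &\leq\ \rho^{N/2}\sqrt3^{\,N} &&\text{for } g\notin K, \label{eq:single}\\
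    |\mc I(\sigma_g)\cap\mc I(\sigma_h)|\ &\leq\ \rho^{N}\sqrt3^{\,N} &&\text{for distinct } g,h\in K.
\end{align}
The first two terms of inclusion--exclusion over $K$, and the union bound over $G$, yield
\begin{align}
    -N^2\rho^N\sqrt3^{\,N}
    \ \leq\ \Big|\bigcup_{g\in G}\mc I(\sigma_g)\Big|-\sum_{g\in K}|\mc I(\sigma_g)|
    \ \leq\ N\rho^{N/2}\sqrt3^{\,N}.
\end{align}
Both $N^2\rho^N$ and $N\rho^{N/2}$ tend to $0$, so it remains to evaluate the sum by \eqref{eq:exact}.

For products, $K=Z(G)$, and the fixed points of $p_g$ are the square roots of $g$. The sum is $S\sqrt3^{\,N}$. For quotients, $K$ consists of the $T$ elements of order $2$, for which $q_g$ has no fixed points, together with $e$, for which $q_e=\id$. The sum is $T\sqrt3^{\,N}+1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\texorpdfstring{Proof of Theorems \ref{thm:main} and \ref{thm:uniform}}{Proof of the dominance theorem}}\label{sec:proof}

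Each hypothesis of Theorem \ref{thm:main} implies the corresponding hypothesis of Theorem \ref{thm:uniform} for large $k$, so it is enough to prove the latter.

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
If exactly one of $AA$ and $AA^{-1}$ equals $G$, then it is the larger of the two. If either is strictly smaller than the other, then it is not $G$. Hence
\begin{align}\label{eq:sandwich}
    \mc Q\setminus\mc P\ \subseteq\ \MPTQ(G)\ \subseteq\ \mc Q,
    \qquad
    \mc P\setminus\mc Q\ \subseteq\ \MQTP(G)\ \subseteq\ \mc P.
\end{align}
It follows that $G$ is product-dominant if $|\mc Q|>2|\mc P|$, and quotient-dominant if $|\mc P|>2|\mc Q|$. By Lemma \ref{lem:missing}, we need only bound $T-2S$ in case (i), and $S-2T$ in case (ii), from below by a positive absolute constant.

In case (i), $S\leq Z$ gives $T-2S\geq Z\geq1$.

In case (ii), the AM--GM inequality gives
\begin{align}
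    S\ =\ \sum_{g\in Z(G)}\sqrt3^{\,-r(g)}\ \geq\ Z\sqrt3^{\,-R/Z}\ \geq\ 3T.
\end{align}
Thus $S-2T\geq1$ if $T\geq1$. If $T=0$, then $r(e)=1$, and the term $g=e$ alone gives $S-2T\geq1/\sqrt3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\texorpdfstring{Proof of Theorem \ref{thm:counts} and applications}{Asymptotic counts and applications}}\label{sec:apps}

So far we have not estimated $|\mc P\cap\mc Q|$. To do so, we need a bound on the number of square roots of an element. For $w=e$ the following is a classical fact about involutions, and we adapt the usual argument.

\begin{lem}\label{lem:roots}
If $G$ is not an elementary abelian $2$-group, then $r(w)\leq3N/4$ for every $w\in G$.
\end{lem}

\begin{proof}
Suppose $r(w)>3N/4$, and take any $a\in G$. More than $N/2$ elements $y$ satisfy both $y^2=w$ and $(ay)^2=w$. For these, $aya=y$, that is, $y^{-1}ay=a^{-1}$. The solutions $y$ of this last equation form a coset of the centralizer of $a$, and a coset with more than $N/2$ elements is all of $G$. Taking $y=e$ gives $a^2=e$. As $a$ was arbitrary, $G$ is an elementary abelian $2$-group.
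\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counts}]
We claim that $|\mc I(p_g)\cap\mc I(q_h)|\leq\rho^{N/4}\sqrt3^{\,N}$ for all $g,h\in G$. This follows from \eqref{eq:single} unless $p_g^2=q_h^2=\id$. In that case it follows from Lemmas \ref{lem:perm} and \ref{lem:roots}, because $p_g(x)=q_h(x)$ exactly when $x^2=h^{-1}g$. By \eqref{eq:unions}, we obtain $|\mc P\cap\mc Q|\leq N^2\rho^{N/4}\sqrt3^{\,N}$. Now apply \eqref{eq:sandwich} and Lemma \ref{lem:missing}.
\end{proof}

\subsection{Product-dominant groups}

\begin{cor}
Every sufficiently large group with $T\geq Z$ is product-dominant, and so is every sufficiently large dicyclic group.
\end{cor}

\begin{proof}
If $T\geq Z$, then $G$ is non-abelian and $r(e)=T+1\geq2$, so $S\leq Z-2/3\leq T-2/3$. A dicyclic group of order at least $8$ has $T=1$ and $Z=2$, and each of its central elements has at least two square roots, so $S\leq2/3=T-1/3$. In both cases Theorem \ref{thm:counts} applies.
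\end{proof}

The condition $T\geq Z$ holds in every group of even order with trivial center. It also holds in every non-abelian generalized dihedral group, where $T\geq N/2\geq Z$. This confirms the conjecture of \cite{Ascoli} for large orders, as Theorem \ref{thm:main} does when $Z=o(N)$. The dicyclic case was left open in \cite{Amit}. There the restriction to large orders is necessary, since the tables in \cite{MN} show the opposite behavior for orders $8$, $12$, $16$, and $20$.

\subsection{Quotient-dominant groups}

Abelian groups with at least six squares are shown in \cite{Amit} to be quotient-dominant once $N\geq171$. For large $N$, two squares suffice.

\begin{cor}
Every sufficiently large abelian group, other than an elementary abelian $2$-group, is quotient-dominant.
\end{cor}

\begin{proof}
The case $T=0$ is covered by Theorem \ref{thm:uniform}, so let $T\geq1$. Squaring is a homomorphism whose kernel has size $T+1$ and whose image has some size $s\geq2$. There are thus $N-s=sT$ non-squares, and each contributes $1$ to $S$. Hence $S-T\geq T\geq1$, and Theorem \ref{thm:counts} applies.
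\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Future work}\label{sec:future}

\begin{enumerate}
    \item Theorem \ref{thm:counts} decides dominance in large groups whenever $T-S$ stays away from $0$. This does not always happen. The direct product of a group of order $3$ and a generalized quaternion $2$-group has $T=1$ and $S=1+\sqrt3^{\,-N/6}$. Such groups call for a study of the terms discarded in \eqref{eq:single}.
    \item We have not optimized the constants, and our estimates say nothing about small groups. It would be interesting to prove the Miller--Vissuet conjecture for the small dihedral groups without the computation used in \cite{Amit}.
\end{enumerate}

\end{document}
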